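# Community recovery in sparse graphs using interactive mechanisms under local edge differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of two communities in a stochastic block model on $n$ vertices, when each vertex knows only its own neighbours and protects them by $\varepsilon$-local edge differential privacy. For fixed $\varepsilon$, known locally private methods need degrees of order $\sqrt n$. We give an interactive mechanism for which degrees of order $\sqrt{\log n}$ suffice. Each individual multiplies its own edge indicators by earlier private releases, following a schedule that reads each edge once, and then casts a final vote. The resulting misclassification rate has the best exponent attainable by any interactive mechanism. This determines the sharp threshold for exact recovery under local edge privacy, which equals the non-private threshold once $\varepsilon$ exceeds an explicit constant. We also show that every non-interactive mechanism needs degrees of order $\sqrt n$, and that every mechanism reading each edge once needs degrees of order $\sqrt{\log n}$.

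## 1 Introduction

Networks of friendships, contacts or payments reveal much about a population, and their individual links are often confidential. Edge differential privacy asks that a published result should hardly depend on any one link. In its central version, a curator sees the whole graph. In its local version (Qin et al., 2017; Imola et al., 2021), there is no curator, and each individual randomizes whatever it says about its own neighbours.

We study community detection in the local version. Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs and let $0<b<a$. Given $\sigma$, the entries $A_{ij}=A_{ji}$, $i<j$, are independent Bernoulli variables with means
$$
\theta_{ij}=a/n\ \text{ if }\sigma_i=\sigma_j,\qquad \theta_{ij}=b/n\ \text{ otherwise.}
$$
Individual $i$ holds the row $A_i=(A_{ij})_{j\ne i}$ and does not know its label. The loss of $\hat\sigma\in\{\pm1\}^n$ is the misclassified proportion up to a global sign,
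$$
\ell(\hat\sigma,\sigma)=\tfrac12\big(1-|\langle\hat\sigma,\sigma\rangle|/n\big).
$$
Exact recovery means $\mathbb P(\hat\sigma=\pm\sigma)\to1$. Our asymptotic results take $a=\alpha d$ and $b=\beta d$, with $\alpha>\beta>0$ fixed and $d=d_n$.

Without privacy, one can beat random guessing at bounded degree (Massoulié, 2014). For $d\to\infty$, the optimal risk is $\exp\{-(1+o(1))(\sqrt a-\sqrt b)^2/2\}$ (Zhang and Zhou, 2016). For $d=\log n$, the threshold for exact recovery is $(\sqrt\alpha-\sqrt\beta)^2=2$ (Abbe et al., 2016; Mossel et al., 2016). Central edge privacy also permits recovery in sparse graphs; see Seif et al. (2022), Chen et al. (2023) and Cohen-Addad et al. (2026). Koskela et al. (2025) analyse a noisy power iteration in that setting.

The local guarantees are much weaker. Hehir et al. (2022) apply spectral clustering after randomized response and obtain consistency for $d\gg\sqrt n$. At $d=\log n$, the exact recovery guarantee of Seif et al. (2022) for randomized response needs $\varepsilon$ of order $\log n$. Chakraborty et al. (2024) give minimax bounds for mixed memberships together with a non-interactive estimator.

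The closest work is that of Suppakitpaisarn and Mukherjee (2025). Their interactive power iteration covers general well-clustered graphs, but it assumes minimum degree at least $2\sqrt n\log^4n$, a condition they describe as essential at constant $\varepsilon$. Interaction is known to help for subgraph counts (Chen and Peng, 2026). To our knowledge, it has remained open whether communities can be recovered locally in sparse graphs at constant $\varepsilon$, and where the threshold for exact recovery lies.

### 1.1 Our Contributions

We answer both questions. Put $u^*=\frac12\log(\alpha/\beta)$ and
$$
\psi_\varepsilon=\max_{0\le u\le\varepsilon}\frac{\alpha(1-e^{-u})+\beta(1-e^{u})}2=
\begin{cases}
\frac12(1-e^{-\varepsilon})(\alpha-\beta e^{\varepsilon}),&\varepsilon<u^*,\\[2pt]
\frac12(\sqrt\alpha-\sqrt\beta)^2,&\varepsilon\ge u^*.
\end{cases}
$$
For $\sqrt{\log n}\ll d\le n^{1/3}$, we prove that
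$$
\inf\ \mathbb E\,\ell(\hat\sigma,\sigma)=\exp\{-(\psi_\varepsilon+o(1))\,d\},
$$
where the infimum is over all estimators and all $\varepsilon$-private mechanisms, with any amount of interaction. For $d=\log n$, exact recovery is possible if $\psi_\varepsilon>1$. If $\psi_\varepsilon<1$, its probability tends to zero for every mechanism.

Thus local privacy does not change the exponent or the threshold when $\varepsilon\ge u^*$. For example, $\varepsilon=0.7$ is enough if $a=4b$. Table 1 compares the classes of mechanisms.

| Mechanism | Degree needed to beat random guessing | Exact recovery at $d=\log n$ |
|---|---|---|
| No privacy (known) | bounded | threshold $(\sqrt\alpha-\sqrt\beta)^2=2$ |
| Non-interactive | $\asymp\sqrt n$ | impossible |
| Interactive, each pair read once | $\asymp\sqrt{\log n}$ | not studied here |
| Fully interactive | $O(\sqrt{\log n})$ | threshold $\psi_\varepsilon=1$ |

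*Table 1: Results for fixed $\alpha,\beta,\varepsilon$. The non-interactive upper bound is due to Hehir et al. (2022).*

We do not prove that degree $\sqrt{\log n}$ is necessary for mechanisms that read a pair repeatedly, and we do not treat the boundary $\psi_\varepsilon=1$. The lower bounds for the exponent and for exact recovery hold for all mechanisms.

Our starting point is an idea of Butucea, Klockmann and Krivobokova (2025), developed for time series. To learn about dependence, an individual should privatize the product of its own datum with an earlier release. They also bound information one release at a time, and we do so in Section 4.2. None of their theorems is used.

On a graph, repeating their step gives a noisy power iteration (Hardt and Price, 2014). About $\log n$ iterations are needed, and dividing the budget among them is costly. Our main device avoids this division. We split the vertices into $p$ groups and pass the signal along a walk that never uses a pair of groups twice. Such a walk can have about $p^2/2$ steps, each with the full budget, so $p\asymp\sqrt{\log n}$ is enough.

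Several other ingredients are borrowed. Sample splitting followed by a local vote is classical (Abbe et al., 2016; Gao et al., 2017), and our votes use the exponential mechanism of McSherry and Talwar (2007). Running a mechanism on inconsistent inputs is the cut-and-paste idea (Bar-Yossef et al., 2004), used for edge privacy by Eden et al. (2023). The recursion in Section 4.2 is in the spirit of Simchowitz et al. (2018).

## 2 Building Private Labels and Estimators

A mechanism starts with public randomness $Z_0$ and has finitely many steps. At each step, the past determines a speaker, who publishes a message drawn from a kernel depending on its row and on the past. Individuals may speak many times. A round is a block of messages that do not depend on each other. Estimators are functions of the transcript $Z$.

Rows take finitely many values, so the kernels have densities. Collecting the factors that belong to each speaker, we can write the density of $Z$ given $A$ as
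$$
\prod_{i=1}^n q_i(z\mid A_i).\tag{1}
$$
This remains a probability density if the $A_i$ are replaced by arbitrary binary vectors, even ones that do not form a symmetric matrix.

The mechanism is **$\varepsilon$-edge locally differentially private** ($\varepsilon$-ELDP) if
$$
q_i(z\mid x)\le e^\varepsilon q_i(z\mid x')\tag{2}
$$
for all $i$, all $z$, and all rows $x,x'$ that differ in one entry. So $\varepsilon$ bounds the loss from everything that one individual publishes. Since an edge has two endpoints, the whole transcript is $2\varepsilon$-edge differentially private.

A mechanism is **non-interactive** if it has a single round, with one message per individual. It is **read-once** if each message depends on the speaker's row only through a set of entries determined by the past, and no unordered pair $\{i,j\}$ is read twice. This is sequential interactivity with pairs as the data items.

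### 2.1 Interactive Privacy Mechanism for Partial Recovery

For $D\in\mathbb R$ and $\gamma>0$, let $\mathrm{Vote}_\gamma(D)$ be a random sign that equals $\pm1$ with probability $1/(1+e^{\mp\gamma D})$.

Choose an odd prime $p$, an integer $1\le L\le(p-1)/2$, and $0<\gamma\le\min\{\varepsilon,1,\sqrt{p/a}\}$. Put $N=n/p$. Split the vertices into groups $V_g$, $g\in\mathbb Z/p\mathbb Z$, of sizes $\lfloor N\rfloor$ or $\lceil N\rceil$. In each group, fix $\lfloor N/2\rfloor$ disjoint couples of vertices. Define the walk
$$
g_0=0,\qquad g_t=g_{t-1}+\lceil t/p\rceil \pmod p,\qquad t=1,\dots,pL.
$$
It consists of $L$ sweeps. The $l$-th sweep moves in steps of $l$ and visits each group once.

Set $w^{(0)}=0$. In round $t$, every $i\in V_{g_t}$ publishes
$$
Z_{t,i}=\mathrm{Vote}_\gamma\Big(\sum_{j\in V_{g_{t-1}}}A_{ij}\,w^{(t-1)}_j\Big).\tag{3}
$$
For each couple $\{j,j'\}$ in $V_{g_t}$, we then set
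$$
w^{(t)}_j=-w^{(t)}_{j'}=(Z_{t,j}-Z_{t,j'})/2.
$$
All other entries of $w^{(t)}$ are zero. The couples make the weights sum to zero, which prevents amplification of the constant vector. Let $\tilde\sigma_i$ be the sign published by $i$ in the last sweep.

**Proposition 1.** *There are universal constants $c,N_0>0$ and, for each $\delta\in(0,1/2)$, a constant $G_\delta$ with the following property. If $N\ge N_0$ and $G:=\gamma(a-b)/p\ge G_\delta$, then*
$$
\mathbb P\{\ell(\tilde\sigma,\sigma)>\delta\}\le\sqrt n\,(7/8)^{p(L-1)}+3pL\,e^{-c\delta^2N}.
$$

In particular, let $a/b$ be fixed and $\varepsilon\le1$. Take a prime $p\in[5\sqrt{\log n},10\sqrt{\log n}]$, $L=(p-1)/2$ and the largest admissible $\gamma$. Then $\ell(\tilde\sigma,\sigma)\le\delta$ with probability tending to one, provided that
$$
\varepsilon(a-b)\ge C\sqrt{\log n},\tag{4}
$$
where $C$ depends only on $\delta$ and $a/b$.

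### 2.2 Interactive Privacy Mechanism for Optimal Recovery

We add one round. For $i\in V_g$, let $W_i$ be the union of the groups at circular distance greater than $L$ from $g$. Individual $i$ publishes
$$
\hat\sigma_i=\mathrm{Vote}_\varepsilon\Big(\sum_{j\in W_i}A_{ij}\,\tilde\sigma_j\Big).\tag{5}
$$
If $L/p$ is small, this vote uses almost the whole row.

**Lemma 1.** *Mechanism (3) is read-once and reads none of the pairs used in (5). Mechanisms (3) and (5) together are $\varepsilon$-ELDP.*

**Theorem 1.** *Fix $\alpha>\beta>0$ and $\varepsilon,\eta>0$. There is a constant $C$ such that, for all large $n$ and $C\sqrt{\log n}\le d\le n^{1/3}$, the parameters $p,L,\gamma$ can be chosen so that the mechanism has $O(d+\log n)$ rounds and*
$$
\mathbb E\,\ell(\hat\sigma,\sigma)\le e^{-(\psi_\varepsilon-\eta)d}.
$$

The mechanism runs in polynomial time, and each individual publishes $L+1$ bits.

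Some authors, including Suppakitpaisarn and Mukherjee (2025), add the budgets of an individual's messages even when these concern disjoint entries. Under that stricter accounting, take $p\asymp L\asymp\sqrt{\log n}$ and $\gamma=\varepsilon/(2L)$, and use $\varepsilon/2$ in (5). Then $G\asymp\varepsilon(a-b)/\log n$, and the same proof gives exact recovery for $d=C\log n$ with $C$ large. The sharp constant $\psi_\varepsilon$ refers to definition (2).

## 3 No Mechanism Attains a Better Exponent

Every entry of $A_i$ is also known to a second individual, who may report on it adaptively. We first show that these additional reports do not improve the exponent.

### 3.1 An Information Inequality for Shared Edges

Fix $\sigma$ and a vertex $i$, and let $A_{-i}$ be the graph with $i$ removed. Define $\omega$ and $u_n$ by
$$
\omega e^{u_n}=\frac a{n-a},\qquad \omega e^{-u_n}=\frac b{n-b}.
$$
Let $\mathbb P^i_u$ be the law of $(A,Z)$ when $A_{-i}$ follows the block model and, independently, the $A_{ij}$ are independent with odds $\omega e^{u\sigma_j}$. The true law $\mathbb P_\sigma$ corresponds to $u=\sigma_iu_n$. For $u=0$, vertex $i$ favours neither community.

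Write $f^i_u$ for the density of $Z$ given $A_{-i}$ under $\mathbb P_u^i$, evaluated at $Z$. Call $\sigma$ *balanced* if $|\sum_j\sigma_j|\le n^{2/3}$.

**Lemma 2.** *Let $d\to\infty$ with $d\le n^{1/3}$. Fix $\eta>0$ and put $\rho=e^{-(\psi_\varepsilon+\eta)d}$. The event*
$$
H_i=\big\{\min(f^i_{u_n},f^i_{-u_n})\ge\rho f^i_0\big\}
$$
*satisfies $\mathbb P^i_0(H_i)\to1$, uniformly over $i$, balanced $\sigma$ and $\varepsilon$-ELDP mechanisms.*

### 3.2 The Optimal Exponent and the Exact Recovery Threshold

**Theorem 2.** *Fix $\alpha>\beta>0$ and $\varepsilon>0$. The following hold uniformly over $\varepsilon$-ELDP mechanisms and estimators.*

*i) If $d\to\infty$ and $d\le n^{1/3}$, then $\mathbb E\,\ell(\hat\sigma,\sigma)\ge e^{-(\psi_\varepsilon+o(1))d}$.*

*ii) If $d=\log n$ and $\psi_\varepsilon<1$, then $\mathbb P(\hat\sigma=\pm\sigma)\to0$.*

Since $\mathbb P(\hat\sigma\ne\pm\sigma)\le n\,\mathbb E\,\ell(\hat\sigma,\sigma)$, Theorems 1 and 2 give the threshold.

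**Corollary 1.** *For $d=\log n$, exact recovery under $\varepsilon$-ELDP is possible if $\psi_\varepsilon>1$ and impossible if $\psi_\varepsilon<1$.*

## 4 Restricted Mechanisms Need Denser Graphs

The bounds of this section are non-asymptotic, so $\varepsilon$ may depend on $n$.

### 4.1 Non-interactive Mechanisms Need Degree $\sqrt n$

**Theorem 3.** *Let $a\le n/2$ and $v=5e^{2\varepsilon}(e^\varepsilon-1)^2a^2/n$. For every non-interactive $\varepsilon$-ELDP mechanism and every estimator,*
$$
\mathbb E\,\ell(\hat\sigma,\sigma)\ge\frac12-\frac12\Big(\frac1n+\sqrt{e^v-1}\Big)^{1/2}.
$$

For fixed $\varepsilon$ and $d=o(\sqrt n)$, the risk therefore tends to $1/2$. The theorem allows arbitrary functions of whole rows, with both endpoints reporting on each edge.

### 4.2 Read-once Mechanisms Need Degree $\sqrt{\log n}$

**Theorem 4.** *Let $\Gamma=(e^\varepsilon-1)^2(a-b)^2$. For every read-once $\varepsilon$-ELDP mechanism and every estimator,*
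$$
\mathbb E\,\ell(\hat\sigma,\sigma)\ge\frac12-\frac{e^{\Gamma}}{\sqrt n}.
$$

For fixed $a/b$ and $\varepsilon\le1$, this matches (4) up to a constant. Within the read-once class, the threshold is thus $\varepsilon(a-b)\asymp\sqrt{\log n}$.

## Appendix A: Proofs

Constants $c,C$ may change from line to line. Besides the inequalities of Chebyshev and Hoeffding, we use three standard facts.

- **(F1)** (McDiarmid.) If changing the $j$-th of several independent variables changes $g$ by at most $c_j$, then $\mathbb Ee^{u(g-\mathbb Eg)}\le e^{u^2\sum_jc_j^2/8}$ for all real $u$.
- **(F2)** If $\mathbb Ee^{uX}\le e^{u^2v/2}$ for all real $u$, then $\mathbb Ee^{X^2/(4v)}\le\sqrt2$.
- **(F3)** (Donsker–Varadhan.) For bounded $h$, $\mathbb E_\nu h\le\mathrm{KL}(\nu\|\nu_0)+\log\mathbb E_{\nu_0}e^h$.

By (2), if $q_i(z\mid x)$ vanishes for one $x$, it vanishes for all $x$. We discard such transcripts.

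### A.1 Proof of Lemma 1

In sweep $l$, the members of $V_g$ read their entries in $V_{g-l}$. For $1\le l,l'\le L$, we have $l+l'\not\equiv0\pmod p$. Hence the unordered pairs $\{g-l,g\}$ are distinct for distinct $(g,l)$, and (3) is read-once. These pairs of groups are at circular distance at most $L$, so (5) does not use them.

Each entry of $A_i$ thus enters at most one factor of $q_i$. Changing that entry moves the argument of the vote by at most one. The functions $D\mapsto-\log(1+e^{\mp\gamma D})$ are $\gamma$-Lipschitz, and every vote has parameter at most $\varepsilon$. This gives (2). ∎

### A.2 Proof of Proposition 1

Call a couple *mixed* if its two labels differ. By Hoeffding's inequality, except with probability $pe^{-cN}$, every group has between $N/4$ and $N$ vertices in mixed couples. Fix such a $\sigma$.

Put $Y_t=\langle\sigma,w^{(t)}\rangle$, and let $s_t$ be its sign, with $s_t=1$ if $Y_t=0$. For $t\ge1$,
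$$
Y_t=\sum_{j\text{ in a mixed couple of }V_{g_t}}\sigma_jZ_{t,j}.\tag{6}
$$

*One round.* Condition on the past before round $t$. By Lemma 1, the entries read in round $t$ still have their original law, and the $Z_{t,i}$ are independent. Write $s=s_{t-1}$ and $\mu=(a-b)|Y_{t-1}|/(2n)$, so that $\gamma\mu=G|Y_{t-1}|/(2N)$. We claim that
$$
\mathbb E[s\sigma_iZ_{t,i}]\ge\frac{\min(\gamma\mu,1)}{40},\qquad
\mathbb P(Z_{t,i}\ne s\sigma_i)\le\frac{12}{(\gamma\mu)^2}.\tag{7}
$$

Let $D$ be $s\sigma_i$ times the sum in (3), and split it by couples. A couple with equal labels gives a symmetric term. A mixed couple with nonzero weights contributes $2$ or $-2$ to $sY_{t-1}$. Its term in $D$ then has the law of $B-B'$ or $B'-B$ respectively, where $B\sim\mathrm{Ber}(a/n)$ and $B'\sim\mathrm{Ber}(b/n)$ are independent. Pairing terms of opposite kinds gives
$$
D\overset{d}{=}S+\sum_{l=1}^{|Y_{t-1}|/2}(B_l-B_l'),
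$$
with independent summands and $S$ symmetric. Moreover, $\mathbb ED=\mu$ and $\mathrm{Var}\,D\le Na/n\le\gamma^{-2}$.

We have $\mathbb E[s\sigma_iZ_{t,i}]=\mathbb Eh(D)$ with $h(x)=\tanh(\gamma x/2)$. If $\mu=0$, this vanishes by symmetry. Otherwise, let $\varphi(y)$, $y\in[0,1]$, be the same expectation when each $B_l$ has mean $(b+y(a-b))/n$. Then $\varphi(0)=0$ and
$$
\varphi'(y)=\mu\,\mathbb E[h(D'+1)-h(D')]\ge0,
$$
where $D'$ is the sum with $B_1$ deleted.

If $y\mu\le1/\gamma$, then $|\mathbb ED'|\le1/\gamma$ and $\mathrm{Var}\,D'\le\gamma^{-2}$. Hence $|D'|\le3/\gamma$ with probability at least $3/4$. On $[-4/\gamma,4/\gamma]$ we have $h'\ge\gamma/(2\cosh^22)$, so $\varphi'(y)\ge\gamma\mu/40$. Integrating proves the first part of (7). The second follows from
$$
\mathbb P(Z_{t,i}\ne s\sigma_i)\le\mathbb P(D\le\mu/2)+e^{-\gamma\mu/2}\le\frac4{(\gamma\mu)^2}+\frac8{(\gamma\mu)^2}.
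$$

Put $\kappa=1/320$ and assume $G\ge24/\kappa$. By (6) and (7), $s_{t-1}Y_t$ is conditionally a sum of between $N/4$ and $N$ independent signs with nonnegative means, and
$$
\mathbb E[s_{t-1}Y_t\mid\text{past}]\ge2\min\{12|Y_{t-1}|,\kappa N\}.\tag{8}
$$

*Growth of the correlation.* Let $U_t=|Y_t|/\sqrt N$ and $\zeta=\inf\{t:U_t\ge\kappa\sqrt N\}$. Define
$$
\Phi(u)=\min\{1,1/(8u)\}\,\mathbf 1(u<\kappa\sqrt N).
$$
We show that, on $\{\zeta>t-1\}$,
$$
\mathbb E[\Phi(U_t)\mid\text{past}]\le\tfrac78\,\Phi(U_{t-1}).\tag{9}
$$

Suppose first that $U_{t-1}\le1/8$, so that $\Phi(U_{t-1})=1$. The variable $s_{t-1}Y_t$ stochastically dominates a sum of at least $N/4$ fair signs. By the central limit theorem, $U_t\ge1/4$ with probability at least $1/4$ when $N_0$ is large. On this event $\Phi(U_t)\le1/2$, which gives (9).

Suppose next that $U_{t-1}>1/8$, and put $y=\min\{12U_{t-1},\kappa\sqrt N\}$. If $\kappa\sqrt{N_0}\ge16$, then $y^2\ge16U_{t-1}$. By (8) and Chebyshev's inequality,
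$$
\mathbb P(U_t<y\mid\text{past})\le y^{-2}\le\Phi(U_{t-1})/2.
$$
On $\{U_t\ge y\}$ we have $\Phi(U_t)\le\Phi(U_{t-1})/12$. So (9) holds again.

Iterating gives $\mathbb E[\Phi(U_t)\mathbf 1(\zeta>t)]\le(7/8)^t$. Since $\Phi\ge N^{-1/2}$ on $[0,\kappa\sqrt N)$,
$$
\mathbb P\{\zeta>p(L-1)\}\le\sqrt n\,(7/8)^{p(L-1)}.
$$

*The last sweep.* If $|Y_{t-1}|\ge\kappa N$, then (8) and Hoeffding's inequality give $s_{t-1}Y_t\ge\kappa N$, except with probability $e^{-\kappa^2N/2}$. After time $\zeta$, the process therefore keeps one sign $s$ and stays above $\kappa N$ in absolute value, except with probability $pLe^{-\kappa^2N/2}$.

In a round that starts from such a state, (7) bounds each probability $\mathbb P(Z_{t,i}\ne s\sigma_i)$ by $48/(G\kappa)^2$. This is at most $\delta/2$ if $G_\delta$ is large. The proportion of errors in the group then exceeds $\delta$ with probability at most $e^{-c\delta^2N}$. A union bound over the $p$ rounds of the last sweep finishes the proof. ∎

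### A.3 Proof of Theorem 1

Fix $\delta\in(0,1/4)$ with $12\delta\alpha e^{u^*}\le\eta/2$. For a small constant $c_0$, choose an odd prime $p\in[c_0d,2c_0d]$ and set
$$
\gamma=\min\{\varepsilon,1,\sqrt{p/a}\},\qquad L=1+\lceil8(\log n+\psi_\varepsilon d)/p\rceil.
$$
Then
$$
G\ge\min\Big\{\frac{\min(\varepsilon,1)(\alpha-\beta)}{2c_0},\frac{\alpha-\beta}{\sqrt{2c_0\alpha}}\Big\}\ge G_\delta
$$
if $c_0$ is small enough. If $d\ge C\sqrt{\log n}$ with $C$ large, then $L\le\delta p$ for large $n$. There are $pL+1=O(d+\log n)$ rounds.

Since $8\log(8/7)>1$ and $d\le n^{1/3}$, Proposition 1 and Hoeffding's inequality show that, except with probability $o(e^{-\psi_\varepsilon d})$, two things hold. First, $|\sum_j\sigma_j|\le\delta n$. Second, for some sign $s$, the vectors $\tilde\sigma$ and $s\sigma$ differ in at most $\delta n$ places.

Condition on such $(\sigma,\tilde\sigma)$. By Lemma 1, the entries in (5) have their original law. Let $D$ be $s\sigma_i$ times the sum in (5), and put $u=\min(\varepsilon,u^*)$. Since $1/(1+e^{\varepsilon x})\le e^{-ux}$ for every real $x$,
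$$
\mathbb P(\hat\sigma_i\ne s\sigma_i)\le\mathbb Ee^{-uD}\le\exp\Big\{\sum_{j\in W_i}\theta_{ij}\big(e^{-us\sigma_i\tilde\sigma_j}-1\big)\Big\}.
$$
With all $n$ terms present, equal community sizes and no errors in $\tilde\sigma$, the last sum would be
$$
\tfrac a2(e^{-u}-1)+\tfrac b2(e^u-1)=-\psi_\varepsilon d.
$$
The set $W_i$ omits at most $(2L+1)\lceil N\rceil\le4\delta n$ vertices. Altogether, at most $6\delta n$ terms differ from this ideal case, each by at most $2ae^{u^*}/n$. The error probability is thus at most $e^{-(\psi_\varepsilon-\eta/2)d}$. Averaging over $i$ and adding the exceptional probability proves the theorem. ∎

### A.4 Proof of Lemma 2

Put $m=\sqrt{\alpha\beta}$. Then $u_n\to u^*$, $n\omega\sim md$, and
$$
\psi_\varepsilon=m\{\cosh u^*-\cosh((u^*-\varepsilon)_+)\}.\tag{10}
$$
For $j\ne i$, let $A_j^{0}$ and $A_j^{1}$ be the row $A_j$ with its $i$-th entry set to $0$ and $1$. Define
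$$
\xi_j=\frac{q_j(Z\mid A_j^{1})}{q_j(Z\mid A_j^{0})}\in[e^{-\varepsilon},e^\varepsilon].
$$
Writing $P_u$ for the law of $A_i$ under $\mathbb P_u^i$, we obtain from (1) that
$$
f_u^i=\prod_{j\ne i}q_j(Z\mid A_j^0)\ \sum_xP_u(x)\,q_i(Z\mid x)\prod_{j\ne i}\xi_j^{x_j}.\tag{11}
$$

*The reports of the other individuals average out.* Condition on $A$, and let $j,k$ be distinct non-neighbours of $i$. Multiplying (1) by $\xi_j$, or by $\xi_j\xi_k$, gives the density of the transcript when $j$, or both $j$ and $k$, act as if adjacent to $i$. These densities integrate to one. Hence
$$
\mathbb E[\xi_j\mid A]=\mathbb E[\xi_j\xi_k\mid A]=1,
$$
and the variables $\xi_j-1$ are orthogonal over the non-neighbours of $i$. It follows that
$$
\mathbb E_0^i\Big|\sum_{j\ne i:\,\sigma_j=\pm1}(\xi_j-1)\Big|\le e^\varepsilon\big(\sqrt n+\mathbb E^i_0\deg i\big)=o(n).
$$
For balanced $\sigma$, we conclude that
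$$
\sum_{j\ne i:\,\sigma_j=\pm1}\xi_j=\frac n2+o_P(n).\tag{12}
$$
Here and below, $o_P$ refers to $\mathbb P_0^i$ and is uniform as in the lemma.

*Posterior edge probabilities.* Let $\pi_j(u)=\mathbb P_u^i(A_{ij}=1\mid Z,A_{-i})$. Condition also on the other entries of $A_i$. By (2) and (11), the odds of $A_{ij}=1$ are then within a factor $e^{\pm\varepsilon}$ of $\omega e^{u\sigma_j}\xi_j$. For $|u|\le u_n$, averaging gives
$$
(1-o(1))\,\omega e^{u\sigma_j-\varepsilon}\xi_j\le\pi_j(u)\le\omega e^{u\sigma_j+\varepsilon}\xi_j\le Cd/n.\tag{13}
$$

*The likelihood ratio.* Let $D=\sum_j\sigma_jA_{ij}$, and define
$$
\Lambda(u)=\log\mathbb E_0^i[e^{uD}\mid Z,A_{-i}],\qquad\Lambda_0(u)=\log\mathbb E_0^ie^{uD}.
$$
Then
$$
\log(f_u^i/f_0^i)=\Lambda(u)-\Lambda_0(u),\qquad\Lambda'(u)=\sum_j\sigma_j\pi_j(u),\tag{14}
$$
and $\Lambda_0(\pm u_n)=md(\cosh u^*-1)+o(d)$.

We bound $\Lambda'$ on $[0,u_n]$ in two ways. First, $\Lambda$ is convex, and
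$$
\mathbb E^i_0|\Lambda'(0)|\le\mathbb E^i_0|D|=O(dn^{-1/3}+\sqrt d).
$$
Thus $\Lambda'(u)\ge-o_P(d)$. Second, (12) and (13) give
$$
\Lambda'(u)\ge md\sinh(u-\varepsilon)-o_P(d).
$$
Both bounds are uniform in $u$. Integrating the larger one yields
$$
\Lambda(u_n)\ge md\{\cosh((u^*-\varepsilon)_+)-1\}-o_P(d).
$$
Exchanging the communities gives the same bound for $\Lambda(-u_n)$. By (10) and (14), $\log(f^i_{\pm u_n}/f_0^i)\ge-\psi_\varepsilon d-o_P(d)$. ∎

### A.5 Proof of Theorem 2

*Proof of i).* Given $\sigma_{-i}$, any test of $\sigma_i$ based on $(Z,A_{-i})$ errs with probability at least
$$
\tfrac12\,\mathbb E\int\min(f^i_{u_n},f^i_{-u_n})\ge\tfrac\rho2\,\mathbb P_0^i(H_i),
$$
where the expectation is over $A_{-i}$. The labels are balanced with probability tending to one. By Lemma 2, the unconditional error is at least $\rho/4$ for large $n$.

Apply this to the tests $\hat\sigma_i\,\mathrm{sign}(\sum_{j\ne i}\hat\sigma_j\sigma_j)$, $i=1,\dots,n$. If $|\langle\hat\sigma,\sigma\rangle|\ge2$, exactly $n\ell(\hat\sigma,\sigma)$ of them err. Otherwise $\ell(\hat\sigma,\sigma)\ge1/3$. In both cases at most $3n\ell(\hat\sigma,\sigma)$ tests err. Hence $\mathbb E\,\ell(\hat\sigma,\sigma)\ge\rho/12$, and $\eta$ was arbitrary.

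*Proof of ii).* Choose $\eta<1-\psi_\varepsilon$, so that $n\rho\to\infty$. Fix a balanced $\sigma$, and let $\sigma^{(i)}$ be $\sigma$ with its $i$-th sign flipped. Define
$$
M_i=\frac{f_0^i}{f^i_{\sigma_iu_n}},\qquad R_i=\frac{f^i_{-\sigma_iu_n}}{f^i_{\sigma_iu_n}},\qquad X_i=M_i\mathbf 1_{H_i}.
$$
The variables $M_i$ and $R_i$ are the likelihood ratios of $(Z,A_{-i})$ under $\mathbb P_0^i$ and $\mathbb P_{\sigma^{(i)}}$ with respect to $\mathbb P_\sigma$. By the definition of $H_i$ and Lemma 2,
$$
R_i\ge\rho X_i,\qquad X_i\le1/\rho,\qquad\mathbb E_\sigma X_i=1-o(1).
$$
We show next that, uniformly in $i\ne k$,
$$
\mathbb E_\sigma[M_iM_k]\le1+o(1).\tag{15}
$$

By (11), $M_i$ depends on $A_{-i}$ only through the $\xi_j$, and
$$
\frac{\partial\log M_i}{\partial\log\xi_j}=\pi_j(0)-\pi_j(\sigma_iu_n).
$$
The bound (13) holds for all values of the $\xi_j$ in $[e^{-\varepsilon},e^\varepsilon]$. So this derivative is $O(d/n)$, and (14) gives $M_i\le e^{Cd}=n^C$.

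Let $M_{ik}$ be $M_i$ computed with the same $Z$ after deleting all edges at $k$. It is a function of $(Z,A_{-k})$. The deletion changes at most $1+\deg k$ of the $\xi_j$. Hence $M_{ik}=(1+o(1))M_i$ on $\{\deg k\le\sqrt n\}$. The complement has probability at most $e^{-\sqrt n}$ under both $\mathbb P_\sigma$ and $\mathbb P_0^k$. Therefore
$$
\begin{aligned}
\mathbb E_\sigma[M_iM_k]&\le(1+o(1))\,\mathbb E_\sigma[M_{ik}M_k]+o(1)\\
&=(1+o(1))\,\mathbb E_0^k[M_{ik}]+o(1)\\
&\le(1+o(1))\,\mathbb E_0^k[M_i]+o(1).
\end{aligned}
$$

Under $\mathbb P_0^k$, the row $A_i$ is independent of $A_{-i}$. Its law differs from $P_{\sigma_iu_n}$ only in the mean of $A_{ik}$, which is $O(d/n)$ in both cases. One edge changes (1) by a factor of at most $e^{2\varepsilon}$. The density of $Z$ given $A_{-i}$ is thus at most $(1+Cd/n)f^i_{\sigma_iu_n}$. This gives $\mathbb E_0^k[M_i]\le(1+o(1))\int f_0^i=1+o(1)$, proving (15).

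The average $n^{-1}\sum_iX_i$ now has mean $1-o(1)$ and second moment at most $1/(n\rho)+1+o(1)$. It tends to one in probability, so $\sum_iR_i\ge n\rho/2$ with probability $1-o(1)$. Consequently,
$$
\mathbb P_\sigma(\hat\sigma=\pm\sigma)\le o(1)+\frac2{n\rho}\sum_i\mathbb P_{\sigma^{(i)}}(\hat\sigma=\pm\sigma).
$$
Average over $\sigma$; unbalanced vectors contribute $o(1)$. After the substitution $\sigma\mapsto\sigma^{(i)}$, the average of the sum becomes $\sum_i\mathbb P(\hat\sigma=\pm\sigma^{(i)})$. These events are disjoint for $n\ge3$, so the sum is at most one. Since $n\rho\to\infty$, the result follows. ∎

### A.6 Proof of Theorem 3

Condition on $Z_0$ and fix $i$. Put $\bar\theta=(a+b)/(2n)$ and $\Delta=(a-b)/(2n)$. Let $\bar q$ be the density of the message $Z_i$ when the entries of $A_i$ are independent $\mathrm{Ber}(\bar\theta)$.

Given $(\sigma_{-i},A_{-i})$, let $f_s$ be the density of $Z$ when $\sigma_i=s$. Consider the reference density
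$$
\tilde f=\bar q(Z_i)\prod_{j\ne i}q_j(Z_j\mid A_j^0).
$$
As in (11), $f_s/\tilde f=F(\theta,\xi)$, where $\theta_j=\bar\theta+\Delta s\sigma_j$ and
$$
F(\theta,\xi)=\sum_x\frac{q_i(Z_i\mid x)}{\bar q(Z_i)}\prod_{j\ne i}(\theta_j\xi_j)^{x_j}(1-\theta_j)^{1-x_j}.
$$

Under $\tilde f$, the $\xi_j$ are independent of each other and of $Z_i$. This is where non-interactivity is used. They have mean one and satisfy $|\xi_j-1|\le e^\varepsilon-1$. The function $F$ is affine in each $\xi_j$, and at $\xi_j=1$, (2) gives
$$
0\le\partial_{\xi_j}\log F\le\frac{e^\varepsilon\theta_j}{1-\theta_j}\le\frac{2e^\varepsilon a}n.
$$
Integrating $F^2$ over one $\xi_j$ at a time, we obtain
$$
\mathbb E_\xi F(\theta,\xi)^2\le\exp\{4e^{2\varepsilon}(e^\varepsilon-1)^2a^2/n\}\,F(\theta,\mathbf 1)^2.
$$

The function $F(\cdot,\mathbf 1)$ does not involve $A_{-i}$ and equals one when every $\theta_j=\bar\theta$. It is affine in each $\theta_j$, with $|\partial_{\theta_j}\log F|\le e^\varepsilon-1$. Averaging its square over one $\sigma_j$ at a time costs a factor of at most $1+\Delta^2(e^\varepsilon-1)^2$ each time. Altogether,
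$$
\mathbb E\int f_s^2/\tilde f\le e^v,\qquad\text{hence}\qquad\mathbb E\int|f_s-\tilde f|\le\sqrt{e^v-1}.
$$

For $j\ne i$, the variable $\hat\sigma_i\hat\sigma_j\sigma_j$ is a sign determined by $(Z,\sigma_{-i})$. Thus
$$
\mathbb E[\sigma_i\hat\sigma_i\hat\sigma_j\sigma_j]\le\tfrac12\,\mathbb E\int|f_1-f_{-1}|\le\sqrt{e^v-1}.
$$
Summing gives $\mathbb E\langle\hat\sigma,\sigma\rangle^2\le n+n^2\sqrt{e^v-1}$. The Cauchy–Schwarz inequality finishes the proof. ∎

### A.7 Proof of Theorem 4

We may assume $\Gamma\le n/2$, since otherwise the bound is trivial. Let $\nu_0$ be the uniform law of $\sigma$, let $\nu_t$ be its posterior after $t$ messages, and put $K_t=\mathrm{KL}(\nu_t\|\nu_0)$.

Condition on the past before message $t$. Its speaker $i$ reads a set $S$ of new entries, which we may assume nonempty. Given $\sigma$, these entries are independent with means $\bar\theta+\Delta\sigma_i\sigma_j$, in the notation of A.6. They occur in no other factor of $q_i$, so the kernel of this message is $\varepsilon$-private in them.

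Let $Q_\sigma$ be the law of the message and $\bar Q$ its average over $\sigma\sim\nu_0$. Define
$$
g(\sigma,z)=\log\frac{dQ_\sigma}{d\bar Q}(z),\qquad v_t=|S|\Delta^2(e^\varepsilon-1)^2\le\frac\Gamma{4n}\le\frac18.
$$

Under $\nu_0$, the signs $\sigma_i\sigma_j$, $j\in S$, are independent. For fixed $z$, changing one of them changes $g$ by at most $2\Delta(e^\varepsilon-1)$. By (F1), the centred variable $g-\mathbb E_{\nu_0}g$ satisfies the hypothesis of (F2) with $v=v_t$. Since $\mathbb E_{\nu_0}e^g=1$, we also have $-v_t/2\le\mathbb E_{\nu_0}g\le0$. Hence
$$
\mathbb E_{\nu_0\otimes\bar Q}\,e^{g^2/(8v_t)}\le\sqrt2\,e^{v_t/16}\le e.\tag{16}
$$

Let $J=\mathbb E_{\nu_{t-1}}\mathrm{KL}(Q_\sigma\|\bar Q)$. The inequality $xe^x-e^x+1\le x^2(1+e^x)/2$ gives
$$
J\le\tfrac12\,\mathbb E_{\nu_{t-1}\otimes\bar Q}\,g^2+\tfrac12\,\mathbb E_{\nu_{t-1}\otimes Q_\sigma}\,g^2.
$$
The two joint laws on the right have divergences $K_{t-1}$ and $K_{t-1}+J$ from $\nu_0\otimes\bar Q$. By (F3) and (16),
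$$
J\le4v_t(K_{t-1}+1)+4v_t(K_{t-1}+J+1).
$$
As $v_t\le1/8$, this gives $J\le16v_t(1+K_{t-1})$.

The conditional expectation of $K_t-K_{t-1}$ is the conditional mutual information between $\sigma$ and the message, which is at most $J$. Therefore
$$
\mathbb E[1+K_t\mid\text{past}]\le e^{16v_t}(1+K_{t-1}).
$$
Each $v_t$ is determined by the past, so $(1+K_t)\exp(-16\sum_{r\le t}v_r)$ is a supermartingale. No pair is read twice, so on every transcript
$$
\sum_tv_t\le\binom n2\Delta^2(e^\varepsilon-1)^2\le\frac\Gamma8.
$$
At the final time $T$, we obtain $\mathbb E[1+K_T]\le e^{2\Gamma}$.

Finally, (F2) and (F3) give $\mathbb E[\langle\hat\sigma,\sigma\rangle^2\mid Z]\le4n(1+K_T)$. Hence $\mathbb E|\langle\hat\sigma,\sigma\rangle|\le2\sqrt n\,e^\Gamma$, which is the claim. ∎
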